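# Local modular Hamiltonians and type reduction for spacetime regions without symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum reference frame turns a local algebra of type III₁ into one of type II when the flow to which it refers is modular. Jensen, Sorce and Speranza conjectured that a general region has a modular flow generated by the stress tensor, integrated over a Cauchy surface against a boost-like vector field. We prove this for the conformally coupled Klein–Gordon field on globally hyperbolic spacetimes in three cases. In two dimensions it holds for every bounded region and every boost-like field. In three dimensions it holds for every bounded region with smooth edge, for a suitable surface and vector field. In four dimensions it holds, with a similar choice, for every centred ball in a spherically symmetric spacetime. For every mass the flow is the modular flow of a faithful normal weight. This weight can be taken to be a state when the generator is strictly positive, in particular for all sufficiently large masses. The invariant algebra of field and frame is then a type II₁ factor precisely when the frame satisfies the spectral condition of Fewster, Janssen, Loveridge, Rejzner and Waldron. No time translation symmetry is required.

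**Keywords:** modular theory, quantum field theory in curved spacetime, quantum reference frames, von Neumann type reduction

## 1 Introduction

Chandrasekaran, Longo, Penington and Witten [2] found that the invariant observables of a quantum field and a clock in the de Sitter static patch form a type II₁ factor. Fewster, Janssen, Loveridge, Rejzner and Waldron [1] identified the clock as a quantum reference frame (QRF) and determined which frames have this effect. Both arguments use a Killing flow that coincides with the modular flow of a state. Most regions have no such flow, and Sorce [5] has shown that a modular flow acting geometrically throughout a region must be a conformal symmetry.

Jensen, Sorce and Speranza [3] proposed a way past this obstacle. Let $\Omega$ be a Cauchy surface of the region, with normal $n$, and let $\xi$ be a future-directed vector field that approaches a boost at the edge of $\Omega$. They conjectured that
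$$H_\xi=\int_\Omega T_{ab}\,\xi^a n^b \tag{1.1}$$
is proportional to a modular Hamiltonian of the local algebra, and built their type II algebras for general regions on this assumption. The flow of $H_\xi$ is geometric only infinitesimally at $\Omega$, so [5] does not exclude it. The authors of [1] single out this assumption as lacking a concrete supporting argument, and the recent review [4] lists the existence problem as open.

Constructions are known where a symmetry is available. They include the massless field in a double cone [8], two-dimensional conformal theories [7], and the Hartle–Hawking states of Sanders [9] and Gérard [10]. For flows that are geometric on the null boundary of a Minkowski diamond, a uniqueness theorem is proved in [6]. Without symmetry, it is not even clear that (1.1) generates automorphisms of the local von Neumann algebra, since the evolution of a free field along a general vector field is not unitarily implementable [11, 12].

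In this paper we solve the existence problem for the free scalar field in two and three dimensions, and in four dimensions under spherical symmetry. The precise statement is Theorem 5.1. Its proof has an analytic part and a geometric part.

Section 2 introduces the boost fields and Hamiltonians that we use. A boost field is called *shear-free* if it preserves the conformal class of $\Omega$ to first order. In Section 3 we show that the thermal state of such a field, at the Unruh temperature, is normal on the local algebra (Theorem 3.1). The Euclidean description of thermal states used there follows [9, 10], and the approach to quasi-equivalence follows Verch [13]. The new difficulty is that the Euclidean metric is not smooth at the edge, and does not match the physical geometry on the far side of it. We control the discrepancy by an integral resembling the Weil–Petersson condition of Teichmüller theory [17].

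Section 4 concerns the existence of shear-free boost fields. In three dimensions we show that every bounded region has one, after an arbitrarily $C^1$-small change of its Cauchy surface (Theorem 4.1). The obstructions turn out to be generalised analytic functions, and a single umbilic point of the right index removes all of them. Section 5 derives the main theorem and its consequences for type reduction, and Section 6 gives examples. Two auxiliary results are proved in the appendices.

To summarise, the paper contains three results. First, it gives a local geometric criterion under which a stress-tensor flow is modular. Second, it shows that the criterion can be met for every bounded region in three dimensions. Third, it obtains type II₁ factors from such flows on backgrounds without a timelike Killing field. General four-dimensional regions and interacting fields are not covered; see the Conclusion.

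## 2 Boost fields and local Hamiltonians

### 2.1 Background on the Klein–Gordon field

Let $(M,g)$ be globally hyperbolic, of dimension $D=d+1\in\{2,3,4\}$ and signature $(-+\dots+)$. The field obeys $(-\Box+U)\phi=0$, with $U$ smooth and real. Let $\Sigma$ be a smooth spacelike Cauchy surface with future unit normal $n$, induced metric $h$ and second fundamental form $K=\frac12\mathcal L_nh$.

Let $\Omega\subset\Sigma$ be open and relatively compact, with smooth boundary $\Gamma$, and with no component that is a closed manifold. We call its domain of dependence $\mathcal O$ a *bounded region* with *edge* $\Gamma$, and write $r$ for the distance to $\Gamma$ in $\bar\Omega$. Replacing $\Sigma$ by the graph of a compactly supported $C^1$-small function that vanishes on $\Gamma$ does not change $\mathcal O$.

Fields in $\mathcal O$ are labelled by Cauchy data $F=(\phi,\pi)\in\mathcal D=C_c^\infty(\Omega;\mathbb C)^2$, where $\pi=n\phi$. They satisfy $\Phi(F)^*=\Phi(\bar F)$ and $[\Phi(F)^*,\Phi(F')]=q(F,F')$, where
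$$\sigma(F,F')=\int_\Omega(\phi\pi'-\pi\phi'),\qquad q(F,F')=i\sigma(\bar F,F').$$
A quasi-free state $\omega$ has a two-point form and an associated inner product,
$$S_\omega(F,F')=\omega(\Phi(F)^*\Phi(F')),\qquad \langle F,F'\rangle_\omega=S_\omega(F,F')+S_\omega(\bar F',\bar F).$$

We fix a quasi-free Hadamard state on $M$. In its GNS representation, the Weyl operators of real data in $\mathcal D$ generate the *local algebra* $\mathfrak A(\mathcal O)$. This representation of the Weyl algebra of $\mathcal O$ is a multiple of the GNS representation of the restricted state.

### 2.2 Boost fields

Only the restriction of $\xi$ to $\Omega$ enters (1.1). We normalise the surface gravity to one, so that the expected inverse temperature is $2\pi$.

**Definition 2.1.** A *boost field* is a smooth vector field $\xi=Nn+w$ along $\bar\Omega$, with $w$ tangent to $\Sigma$, such that
$$N>|w|\ \text{ in }\Omega,\qquad N=r+O(r^2),\qquad w=O(r^2).$$
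It is *shear-free* if, for some function $\eta$,
$$2NK+\mathcal L_wh=2N\eta\,h. \tag{2.1}$$
It is *regular* if it is shear-free and, when $D=4$, the edge is totally geodesic in $\bar\Omega$, $N=r+O(r^3)$ and $w=O(r^3)$.

The left side of (2.1) is the pull-back of $\mathcal L_\xi g$ to $\Omega$. It vanishes on $\Gamma$, so $\eta$ is smooth on $\bar\Omega$. For $D=2$, every boost field is regular.

**Definition 2.2.** Let $\xi$ be shear-free. Put $c=\frac{d-1}{2}\eta$ and $p=\pi+c\phi$. For real $V\in C^\infty(\bar\Omega)$, the associated *local Hamiltonian* is
$$H=\frac12\int_\Omega\Big(N\big(p^2+|\nabla\phi|^2+V\phi^2\big)+2p\,w\cdot\nabla\phi\Big). \tag{2.2}$$
Write $\|\phi\|_N^2=\int_\Omega N|\phi|^2$. We call $H$ *stable* if the form
$$e(\phi)=\int_\Omega\big(N|\nabla\phi|^2-N^{-1}|w\cdot\nabla\phi|^2+NV|\phi|^2\big)$$
is bounded below by a positive multiple of $\|\phi\|_N^2$. This holds whenever $V>0$ on $\bar\Omega$.

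The substitution $\pi\mapsto p$ is symplectic, and from now on we write $F=(\phi,p)$. Hamilton's equations for (2.2) form a wave equation with propagation speed $O(r)$. Signals therefore never reach $\Gamma$, and the equations define a flow $T_t$ on $\mathcal D$. The corresponding flow on the Weyl algebra is $\alpha_t(\Phi(F))=\Phi(T_{-t}F)$.

The conformally coupled field has $U=m^2+\zeta\,\mathrm{Scal}_g$, where $\zeta=\frac{d-1}{4d}$. Its stress tensor is
$$T_{ab}=\partial_a\phi\,\partial_b\phi-\tfrac12g_{ab}\big((\partial\phi)^2+m^2\phi^2\big)+\zeta\,(g_{ab}\Box-\nabla_a\nabla_b+G_{ab})\phi^2 .$$
We allow $m^2$ to be a smooth function.

**Lemma 2.3.** *Let $\xi$ be shear-free, with $\zeta\Delta_hN=0$ on $\Gamma$. Then $H_\xi$ is a local Hamiltonian with $V=m^2+V_0$, where $V_0\in C^\infty(\bar\Omega)$ is independent of $m$.*

*Proof.* Put $u=\phi^2$. The last term of $T_{ab}$ contributes $\zeta(-\Delta_hu+(\operatorname{tr}K)\,nu+G(n,n)u)$ to $T(n,n)$. It contributes $\zeta(-w(nu)+K(w,\nabla u)+G(w,n)u)$ to $T(w,n)$.

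Integrate by parts and use $N\operatorname{tr}K+\operatorname{div}w=dN\eta$. The coefficient of $\phi\pi$ becomes $2\zeta dN\eta=Nc$. Completing the square gives (2.2), with
$$NV=N(m^2-c^2)+\operatorname{div}(cw)+2\zeta\big(G(\xi,n)-\Delta_hN-\operatorname{div}(Kw)\big).$$
The right side vanishes on $\Gamma$, so $V$ is smooth on $\bar\Omega$. ∎

The condition on $\Delta_hN$ is automatic for $D=2$, and also for regular fields when $D=4$.

## 3 Thermal states of local Hamiltonians

**Theorem 3.1.** *Let $\xi$ be a regular boost field and $H$ an associated local Hamiltonian. Then $\alpha$ extends to a continuous flow on $\mathfrak A(\mathcal O)$, and $s\mapsto\alpha_{-2\pi s}$ is the modular group of a faithful normal semifinite weight. If $H$ is stable, the weight can be taken to be a quasi-free state.*

No relation between $U$ and $V$ is assumed. The proof occupies the rest of this section.

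### 3.1 The thermal state

We first make $H$ positive by a perturbation of finite rank. Since $\sup|w|/N<1$, we have $e(\phi)\ge\epsilon\|\nabla\phi\|_N^2-C\|\phi\|_N^2$. The norm $\|\phi\|_N$ is compact relative to $\|\nabla\phi\|_N+\|\phi\|_N$. This is Rellich's theorem on the manifold $X$ of Section 3.2, applied to functions independent of $\theta$. Hence there are finitely many real $f_j\in C_c^\infty(\Omega)$ such that
$$e(\phi)+\sum_j|(f_j,\phi)|^2\asymp\|\nabla\phi\|_N^2+\|\phi\|_N^2,\qquad (f,\phi)=\int_\Omega f\phi .$$
If $H$ is stable, we take no $f_j$.

Put $H'=H+\frac12\sum_j(f_j,\phi)^2$, with flows $T'_t$ and $\alpha'_t$. Its equations of motion are
$$\dot\phi=Np+w\cdot\nabla\phi,\qquad \dot p=\operatorname{div}(N\nabla\phi+pw)-NV\phi-\sum_j(f_j,\phi)f_j. \tag{3.1}$$
The Hermitian form $\mathcal E$ that extends $2H'$ is conserved, and
$$\mathcal E(F,F)\asymp\|p\|_N^2+\|\nabla\phi\|_N^2+\|\phi\|_N^2 .$$
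On the completion of $\mathcal D$ in this norm we therefore have $T'_t=e^{-itL}$, with $L$ self-adjoint. The invariant subspace $\mathcal D$ is a core for $L$, and $\mathcal E(F,F')=q(F,LF')$ on it. Complex conjugation anticommutes with $L$.

For $F\in\mathcal D$ the functional $q(F,\cdot)$ is $\mathcal E$-bounded, so it equals $\mathcal E(G,\cdot)$ for some $G$. Then $\mathcal E(G,LF')=\mathcal E(F,F')$ for all $F'\in\mathcal D$, which means $LG=F$. Thus $L$ is injective and $\mathcal D\subset\operatorname{Dom}L^{-1}$.

The quasi-free KMS state $\omega_1$ of $\alpha'$ at inverse temperature $2\pi$ is now defined by
$$S_{\omega_1}(F,F')=q(F,C_1F'),\qquad C_1=(1-e^{-2\pi L})^{-1}.$$
Let $\mathcal H$ be the completion of $\mathcal D$ for the inner product
$$\langle F,F'\rangle_{\omega_1}=\mathcal E\big(F,L^{-1}\coth(\pi L)F'\big).$$
On $\mathcal H$, the form $S_{\omega_1}$ is represented by the operator $S=(1+e^{-2\pi L})^{-1}$. The form $q$ is represented by $\tanh(\pi L)$, and so is nondegenerate.

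### 3.2 Two Euclidean problems

Let $X$ be obtained from $(\mathbb R/2\pi\mathbb Z)\times\bar\Omega$ by collapsing the circle over each point of $\Gamma$. It is a closed smooth manifold, with coordinates $(r\cos\theta,r\sin\theta,z)$, $z\in\Gamma$, near the *axis* $\Gamma$. The reflection $\iota:\theta\mapsto-\theta$ fixes a hypersurface $\Sigma'$, the double of $\bar\Omega$. This hypersurface divides $X$ into halves $X_\pm$, where $X_+=\{0\le\theta\le\pi\}$.

We identify $\Omega$ with $\{\theta=0\}$, and fix a smooth $\iota$-invariant Riemannian metric on $X$ for measuring sizes. For $\theta\in(0,2\pi)$, put
$$s=N\min(\theta,2\pi-\theta).$$
This is comparable to the distance from $\bar\Omega$.

Setting $t=-i\theta$ in (3.1) leads to the complex metric
$$g_1=N^2d\theta^2+h_{ij}(dx^i-iw^id\theta)(dx^j-iw^jd\theta)$$
and the symmetric bilinear form
$$a_1(u,v)=\int_X\big(A_1(\nabla u,\nabla v)+B_1uv\big)+\sum_j\int(f_j,u)(f_j,v)\,d\theta .$$
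Here $A_1=\sqrt{g_1}\,g_1^{-1}$ and $B_1=\sqrt{g_1}\,V$. The real part of $A_1$ is uniformly positive, because $\sup|w|/N<1$.

Call a function near the axis *polar smooth* if it is smooth in $(r,\theta,z)$ up to $r=0$. By Definition 2.1, the components of $g_1$, $A_1$ and $B_1$ in the coordinates above have the form
$$\text{smooth}+r\cdot(\text{polar smooth}). \tag{3.2}$$
When $D=4$, regularity of $\xi$ improves the factor $r$ to $r^2$ for $g_1$ and $A_1$.

We compare $a_1$ with a form that has smooth coefficients. A neighbourhood of $\bar\Omega$ in $\Sigma'$ is identified with one in $\Sigma$ by the signed distance to $\Gamma$. Extend the Gaussian form of $g$, and the potential $U$, from such a neighbourhood to a thin slab $M'$ over $\Sigma'$. This extends $h$ and $K$ to $\Sigma'$. Extend $\eta$ and $V$ smoothly as well.

**Lemma 3.2.** *There is a form $a_2(u,v)=\int_X(A_2(\nabla u,\nabla v)+B_2uv)$ with smooth coefficients and the following properties.*

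1. *$\iota^*A_2=\bar A_2$, $\iota^*B_2=\bar B_2$, and $\operatorname{Re}a_2(\bar u,u)$ is coercive on $H^1(X_\pm)$.*
2. *Near $\Sigma'$, the form $a_2$ is the Wick rotation of a Klein–Gordon action. The metric of that action induces $h$ on $\Sigma'$ and has second fundamental form $K-\eta h$.*
3. *The differences $\delta A=A_2-A_1$ and $\delta B=B_2-B_1$ satisfy*
$$\int_X\big(|\delta A|^2s^{-D}+|\delta B|^2s^{-D/2}\big)<\infty. \tag{3.3}$$

*Proof.* Choose coordinates $(y,x)$ near $\Sigma'$ with $\iota(y,x)=(-y,x)$ and $y>0$ inside $X_+$. Put $t=-iy$ and write
$$g_1=-\nu^2dt^2+(h_t)_{ij}(dx^i+b^idt)(dx^j+b^jdt).$$
Since $\iota^*g_1=\bar g_1$, the Taylor coefficients of $\nu$, $b$ and $h_t$ of orders zero and one in $t$ are real along $\Omega$. They are smooth up to $\Gamma$ by (3.2). Positivity of $\operatorname{Re}A_1$ gives $|b|<\nu$ on $\bar\Omega$.

The second fundamental form $(\partial_th_t-\mathcal L_bh)/2\nu$ does not depend on the coordinates. Computing it in the coordinates $(\theta,x)$ gives $-\mathcal L_wh/2N$, which equals $K-\eta h$ by (2.1).

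Extend $\nu$, $b$ and their first $t$-derivatives to $\Sigma'$, keeping $|b|<\nu$. Take $h_0=h$, and define $\partial_th_t$ by requiring the second fundamental form to be $K-\eta h$ on all of $\Sigma'$. Let $g_2$ be the metric whose coefficients $\nu,b,h_t$ are affine in $t$ with these data.

For small $|y|$, define $A_2$ and $B_2$ from $g_2$ and $V$. Using a cutoff even in $y$, interpolate to real $\iota$-invariant coefficients with $A_2>0$. Finally, add to $B_2$ a large nonnegative $\iota$-invariant function that vanishes near $\Sigma'$. This gives coercivity, because on each half
$$\|u\|^2_{L^2(|y|<\epsilon)}\lesssim\epsilon^2\|\nabla u\|^2+\|u\|^2_{L^2(\epsilon<|y|<2\epsilon)}.$$
Properties 1 and 2 follow.

By construction, $\delta A$ vanishes to second order at $\theta=0$, and $\delta B$ vanishes there. By (3.2), both are $r$ times a polar smooth function. Hence $|\delta A|\lesssim s^2/N$ and $|\delta B|\lesssim s$.

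When $D=4$, the part of $\delta A$ that is linear in $r$ has the form $r(a\cos\theta+a'\sin\theta)$. It vanishes to second order at $\theta=0$, so it is zero. In that case $|\delta A|\lesssim s^2$.

The volume element of $X$ is comparable to $N\,d\theta\,d\mathrm{vol}_h$. The integrand of (3.3) is therefore bounded with respect to $d\theta\,d\mathrm{vol}_h$ in all cases. ∎

Let $\Lambda$ be a first-order elliptic pseudodifferential operator on $\Sigma'$ that equals its transpose and has strictly positive real part. The subspace $\{(\phi,-i\Lambda\phi)\}$ and its complex conjugate are complementary and $q$-orthogonal. Let $C_\Lambda$ be the projection onto the first along the second. It defines a pure quasi-free state $\omega_\Lambda$ by
$$S_{\omega_\Lambda}(F,F)=q(F,C_\Lambda F)=\|k_\Lambda F\|_{L^2}^2,\qquad k_\Lambda F=(2\operatorname{Re}\Lambda)^{-1/2}(\bar\Lambda\phi+ip). \tag{3.4}$$
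Its inner product is equivalent to that of $H^{1/2}(\Sigma')\oplus H^{-1/2}(\Sigma')$.

We apply this to the Dirichlet-to-Neumann operator $\Lambda_2$ of $a_2$ on $X_+$. It is defined by $\int_{\Sigma'}v\,\Lambda_2u=a_2|_{X_+}(u,v)$ for solutions $u$. Take the Cauchy data of a Euclidean solution to be $(u,p)$ with $p=\nu^{-1}(i\partial_y-b\cdot\nabla)u$. Then solutions on $X_+$ have $p=-i\Lambda_2u$, and by property 1 solutions on $X_-$ have $p=i\bar\Lambda_2u$. We write $C_2=C_{\Lambda_2}$, and let $\omega_2$ be the restriction of $\omega_{\Lambda_2}$ to $\mathcal D$.

### 3.3 Comparison of the states

**Proposition 3.3.** *The states $\omega_1$ and $\omega_2$ are quasi-equivalent, and their inner products are equivalent.*

*Proof.* **Step 1: the difference of the two-point forms.** Let $X_c=(0,2\pi)\times\Omega$ be $X$ cut along $\bar\Omega$. For $F=(\phi,p)\in\mathcal D$, define two functions on $X_c$:

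- $u^1_F(\theta)$ is the first component of $e^{-\theta L}(1-e^{-2\pi L})^{-1}F$;
- $u^2_F$ is the solution on $X_+$ with data $C_2F$, joined to the solution on $X_-$ with data $C_2F-F$.

The two halves of $u^2_F$ match outside $\operatorname{supp}F$. Thus each $u^j_F$ lies in $H^1(X_c)$ and solves the equation of $a_j$. Its Cauchy data are $C_jF$ at $\theta=0^+$ and $C_jF-F$ at $\theta=2\pi^-$.

Let $v\in H^1(X_c)$ have jump $[v]=v(0^+)-v(2\pi^-)$ in $C_c^\infty(\Omega)$. Green's formula gives
$$a_j(u^j_F,v)=i\int_\Omega\big(p^j_F\,[v]+p\,v(2\pi^-)\big), \tag{3.5}$$
where $p^j_F$ is the second component of $C_jF$. It suffices to check this for smooth $v$ supported away from the axis, because the axis has codimension two and hence zero capacity.

Put $\delta a=a_2-a_1$. Applying (3.5) twice gives
$$\delta a(u^1_{F'},u^2_F)=i\big(\sigma(F',C_2F)+\sigma(C_1F',F)-\sigma(F',F)\big).$$
The same calculation with $a_1$ in both places shows that the bracket vanishes when $C_2$ is replaced by $C_1$. Therefore
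$$(S_{\omega_2}-S_{\omega_1})(F',F)=\delta a(u^1_{\bar F'},u^2_F). \tag{3.6}$$

**Step 2: Hilbert–Schmidt bounds.** For $\gamma\in\{0,\frac14,\frac12\}$ and $G\in\mathcal H$, let $v^\gamma_G(\theta)$ be the first component of
$$e^{-\theta L}(1-e^{-2\pi L})^{-1}S^{-\gamma}G,\qquad 0<\theta<\theta_\gamma=2\pi(1-\gamma).$$
On this sector, $u^1_F=v^\gamma_{S^\gamma F}$. The squared $H^1$ norm of a solution is comparable to the integral over $\theta$ of its energy $\mathcal E$. Moreover, for real $\lambda\ne0$,
$$\frac{(1+e^{-2\pi\lambda})^{2\gamma}}{(1-e^{-2\pi\lambda})^2}\int_0^{\theta_\gamma}e^{-2\theta\lambda}\,d\theta\lesssim\frac{\coth\pi\lambda}{\lambda},$$
as one sees by examining $\lambda\to0$ and $\lambda\to\pm\infty$. Hence $G\mapsto v^\gamma_G$ is bounded from $\mathcal H$ to $H^1$ of the sector. In particular,
$$|(f_j,v^\gamma_G(\theta))|\lesssim\|G\|\quad\text{uniformly in }\theta .$$

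Put $I_0=(0,2\pi)$, $I_{1/4}=(0,\frac{4\pi}3)$ and $I_{1/2}=(0,\frac{2\pi}3)$. If $x$ has angle in $I_\gamma$, a ball about $x$ of radius $\epsilon s(x)$ lies in the sector and avoids the axis, for a fixed small $\epsilon$. After rescaling this ball to unit size, the local coefficients of $a_1$ are uniformly smooth and elliptic, by (3.2). The terms containing $f_j$ act as a bounded source. Interior estimates, together with the embedding $H^1\subset L^4$, give
$$|\nabla v^\gamma_G(x)|^2\lesssim s(x)^{-D}\|G\|^2,\qquad |v^\gamma_G(x)|^2\lesssim s(x)^{-D/2}\|G\|^2. \tag{3.7}$$

For a linear functional, the sum of the squared moduli over an orthonormal basis equals its squared norm. So (3.3) and (3.7) show that
$$G\longmapsto\big(\delta A\,\nabla v^\gamma_G,\ \delta B\,v^\gamma_G,\ (f_j,v^\gamma_G)\big) \tag{3.8}$$
is a Hilbert–Schmidt map into the corresponding $L^2$ spaces over the sector $I_\gamma$. Since $s$ is $\iota$-invariant, the same holds with $\delta A$ and $\delta B$ reflected.

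**Step 3: conclusion.** The difference $z_F=u^2_F-u^1_F$ has no jump, so it lies in $H^1(X)$. By (3.5),
$$a_2(z_F,v)=-\delta a(u^1_F,v)\qquad\text{for all }v\in H^1(X).$$
Coercivity and (3.8), with $\gamma=0$, show that $F\mapsto z_F$ is Hilbert–Schmidt. The contribution $\delta a(u^1_{\bar F'},z_F)$ to (3.6) pairs two Hilbert–Schmidt maps, and so is of trace class.

It remains to treat $\delta a(u^1_{\bar F'},u^1_F)$. Since conjugation anticommutes with $L$,
$$u^1_{\bar F'}(\theta)=-\overline{u^1_{F'}(2\pi-\theta)}.$$
Divide $(0,2\pi)$ into three equal intervals. On the first, apply (3.8) with $\gamma=\frac12$ to $F$. On the third, apply it with $\gamma=\frac12$ to $F'$. On the second, use $\gamma=\frac14$ for both arguments. The operator $S_2$ that represents $S_{\omega_2}$ on $\mathcal H$ then satisfies
$$S_2-S=Z_1S^{1/2}+S^{1/4}Z_2S^{1/4}+S^{1/2}Z_3+T,$$
with each $Z_i$ Hilbert–Schmidt and $T$ of trace class.

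Left and right multiplication by $S$ are commuting positive operators on the Hilbert–Schmidt class. The function $(\lambda\mu)^{1/4}/(\lambda^{1/2}+\mu^{1/2})$ is bounded. Hence
$$S^{1/4}Z_2S^{1/4}=Z'S^{1/2}+S^{1/2}Z'$$
for some Hilbert–Schmidt $Z'$. Taking self-adjoint parts gives
$$S_2=(S^{1/2}+Z)^*(S^{1/2}+Z)+T',$$
with $Z$ Hilbert–Schmidt and $T'$ of trace class. Lemma A.1 completes the proof. ∎

**Proposition 3.4.** *The state $\omega_2$ is quasi-equivalent to the restriction to $\mathcal D$ of the Hadamard state.*

*Proof.* By Appendix B, $M'$ has a Hadamard state of the form (3.4) in the variables $(\phi,\pi)$, with operator $\Lambda$. In the variables $(\phi,p)$, its operator is $\Lambda'=\Lambda+ic$. Adding $ic=\frac i2(d-1)\eta$ to (B.2) replaces $K$ by $K-\eta h$. Property 2 of Lemma 3.2 therefore gives $\Lambda'-\Lambda_2\in\Psi^{-1}$.

It follows that $k_{\Lambda'}-k_{\Lambda_2}$ maps $H^{1/2}\oplus H^{-1/2}$ into $H^2(\Sigma')$. As $d\le3$, it is Hilbert–Schmidt as a map into $L^2$.

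The spacetimes $M$ and $M'$ agree near $\bar\Omega$, and Hadamard two-point functions are unique up to smooth terms [21]. On $\mathcal D$, the physical two-point form thus equals $\|k_{\Lambda'}F\|^2$ plus a form whose kernel is smooth near $\bar\Omega\times\bar\Omega$. The latter is of trace class. By Proposition 3.3, $q$ is nondegenerate on the completion of $\mathcal D$ for $\omega_2$. So Lemma A.1 applies. ∎

### 3.4 Proof of Theorem 3.1

By Propositions 3.3 and 3.4, we may identify $\mathfrak A(\mathcal O)$ with the von Neumann algebra generated in the GNS representation of $\omega_1$. Since $\omega_1$ is a KMS state, it extends to a faithful normal state with modular group $s\mapsto\alpha'_{-2\pi s}$. If $H$ is stable, then $\alpha'=\alpha$ and the proof is complete.

In general, the GNS space is a Fock space. The Liouvillean $\mathbb L$ of $\alpha'$ commutes with the number operator. Let $Q=\frac12\sum_j\Phi(0,f_j)^2$, which is self-adjoint and affiliated with $\mathfrak A(\mathcal O)$. It changes the particle number by at most two, and has norm $O(n)$ on the $n$-particle space.

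Suppose $\psi=(\psi_n)$ is a deficiency vector of $\mathbb L-Q$ on the finite-particle vectors in $\operatorname{Dom}\mathbb L$. Pairing the deficiency equation with $\sum_{l\le n}\psi_l$ and taking imaginary parts gives
$$\sum_{l\le n}\|\psi_l\|^2\le Cn\sum_{|l-n|\le2}\|\psi_l\|^2 .$$
Divide by $n$ and sum over $n$. The right side converges, which forces $\psi=0$. Hence $\mathbb L-Q$ is essentially self-adjoint.

As in [23], the Trotter formula shows that
$$u_t=e^{it(\mathbb L-Q)}e^{-it\mathbb L}$$
is a continuous $\alpha'$-cocycle in $\mathfrak A(\mathcal O)$. On $\mathcal H$, the generators of $T$ and $T'$ differ by a bounded operator of finite rank, so the corresponding classical Trotter products converge to $T$. Therefore $\operatorname{Ad}u_t\circ\alpha'_t=\alpha_t$ on Weyl operators.

By Connes' converse to the cocycle theorem [24], a cocycle perturbation of a modular group is the modular group of a faithful normal semifinite weight. This proves the theorem. ∎

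## 4 Existence of shear-free boost fields

### 4.1 Three dimensions

**Theorem 4.1.** *Let $D=3$. Every bounded region has a Cauchy surface, arbitrarily $C^1$-close to a given one, that carries a shear-free boost field with $\Delta_hN=0$ on $\Gamma$.*

We may assume that $\Omega$ is connected. Write $\circ$ for the trace-free part of a symmetric tensor. The task is to solve the linear equation
$$P\xi:=2NK^\circ+(\mathcal L_wh)^\circ=0$$
subject to the inequality $N>|w|$.

In an oriented orthonormal frame, we represent a trace-free symmetric tensor $\tau$ by the complex function $\hat\tau=\tau_{11}-\tau_{22}+2i\tau_{12}$. Where $K^\circ\neq0$, let $e_1,e_2$ be an oriented orthonormal frame of principal directions, with $e_1$ belonging to the larger curvature. Its connection form is $\vartheta=h(\nabla e_1,e_2)$.

**Lemma 4.2.** *The Cauchy surface can be chosen so that:*

1. *$K^\circ\ne0$ and $\operatorname{div}\vartheta\ne0$ on a collar of $\Gamma$;*
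2. *some coordinate disc in $\Omega$ has an outer annulus on which $\hat K^\circ$ is nonzero and has winding number $+1$.*

*Proof.* Take the graph of $\epsilon^{3/2}f(x/\epsilon,y/\epsilon)$ in Gaussian coordinates, where $h=dx^2+dy^2$ on the locus about which we rescale. The graph tends to the original surface in $C^1$ as $\epsilon\to0$. After constant rescalings, its metric and second fundamental form converge, with all derivatives, to the flat metric and the Hessian of $f$.

Both conditions are open and unaffected by these rescalings. It is therefore enough to satisfy them in the flat model, where
$$\hat K^\circ=\mu:=f_{xx}-f_{yy}+2if_{xy},\qquad \operatorname{div}\vartheta=\tfrac12\Delta\arg\mu .$$

For condition 2, rescale about an interior point and take a cut-off version of $f=x(x^2+y^2)$. Then $\mu=4(x+iy)$ near the origin.

For condition 1, let $x=r$ and let $y$ be arc length on a component of $\Gamma$. Choose $\epsilon$ so that the length of this component is a multiple of $2\pi\epsilon$. Take
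$$f=x\sin y+\tfrac A2x^2-\tfrac1{12}x^3\sin2y-\tfrac A8x^4\cos y,$$
cut off for large $|x|$. This function vanishes at $x=0$, so the edge is unchanged. At $x=0$ we have
$$\mu=A+2i\cos y,\qquad \Delta\mu=-3A\cos y-2i(\cos2y+\cos y),$$
while $\mu_x^2+\mu_y^2$ is real and independent of $A$. Hence
$$\Delta\arg\mu=\operatorname{Im}\Big(\frac{\Delta\mu}{\mu}-\frac{\mu_x^2+\mu_y^2}{\mu^2}\Big)=\frac{2A(1-\cos y+\cos^2y)}{A^2+4\cos^2y}+O(A^{-3}).$$
This is positive for large $A$. ∎

The next lemma uses an instance of Gromov's observation [18] that a generic underdetermined linear operator has a differential right inverse.

**Lemma 4.3.** *On such a surface, $P$ has a continuous linear right inverse $R$ on $C_c^\infty(\Omega)$. There is also a smooth solution $\xi_0=N_0n+w_0$ of $P\xi_0=0$ on $\bar\Omega$ with $N_0=r+O(r^2)$, $w_0=O(r^2)$ and $\Delta_hN_0|_\Gamma=0$.*

*Proof.* First work in the collar. Let $J$ be the rotation with $Je_1=e_2$, and put $Y=w_2e_1+w_1e_2$. A direct calculation gives
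$$(\mathcal L_wh)(e_1,e_2)=\operatorname{div}Y+2h(J\vartheta^\sharp,Y).$$
For $Y=J\nabla u-2u\vartheta^\sharp$, the right side equals $-2u\operatorname{div}\vartheta$. Since $\operatorname{div}\vartheta\ne0$, the off-diagonal component of $P\xi=\tau$ is solved by an algebraic choice of $u$. Since $K^\circ\ne0$, the diagonal component is then solved by an algebraic choice of $N$. Thus $P$ has a right inverse $R_0$ on the collar that is a differential operator.

The operator $w\mapsto(\mathcal L_wh)^\circ$ is a Cauchy–Riemann operator. On a closed connected surface containing $\bar\Omega$, its cokernel is finite-dimensional and has the unique continuation property. The range can therefore be complemented by sections supported outside $\bar\Omega$. This gives a continuous linear map $W$, from compactly supported tensors on $\Omega$ to smooth vector fields, with $(\mathcal L_{W\tau}h)^\circ=\tau$ on $\Omega$.

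Take $\chi\in C_c^\infty(\Omega)$ with $1-\chi$ supported in the collar, and set
$$R\tau=\chi W\tau+R_0\big(\tau-P(\chi W\tau)\big).$$
This is the required right inverse.

For the second claim, choose $N_0=r+ar^2$ near $\Gamma$, with $a\in C^\infty(\Gamma)$ fixed by $\Delta_hN_0|_\Gamma=0$. The edge is non-characteristic for the Cauchy–Riemann operator. So there is a $w_0$, vanishing on $\Gamma$, that solves $P\xi_0=0$ to infinite order there, and necessarily $w_0=O(r^2)$. Remove the error in the collar with $R_0$, which does not change Taylor series at $\Gamma$. Then cut off, and remove the remaining compactly supported error with $R$. ∎

*Proof of Theorem 4.1.* Let $\mathcal U$ be the set of compactly supported smooth fields $\xi'$ along $\Omega$ for which $\xi_0+\xi'$ is future timelike throughout $\Omega$. It is convex, and open in the test function topology. It is nonempty because $\xi_0$ is future timelike near $\Gamma$. We must show that $\mathcal U$ meets $\ker P$.

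Suppose it does not. By the Hahn–Banach theorem, there is a distribution $\ell$ that is positive on $\mathcal U$ and vanishes on the compactly supported elements of $\ker P$. Put $\tau=\ell\circ R$. Since $\xi'-RP\xi'\in\ker P$,
$$\ell(\xi')=\tau(P\xi')=2\int_\Omega\big(N'\langle\tau,K\rangle-\langle\operatorname{div}\tau,w'\rangle\big),\qquad \xi'=N'n+w'.$$

Adding a compactly supported future causal field preserves $\mathcal U$, so $\ell$ is nonnegative on such fields. Hence $\ell$ is a measure, and
$$|\operatorname{div}\tau|\le\langle\tau,K\rangle \tag{4.1}$$
in the sense of measures.

Now use a local conformal coordinate $z$, and form $\hat\tau$ from the coordinate components of $\tau$. Then $\operatorname{div}\tau$ is a positive multiple of $\partial_z\hat\tau$. Since this derivative is a measure, $\hat\tau\in L^b_{\rm loc}$ for all $b<2$. The inequality (4.1) now gives $|\partial_z\hat\tau|\le C|\hat\tau|$.

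By elliptic regularity and the similarity principle [19], $\hat\tau$ is locally a continuous nonvanishing function times an antiholomorphic one. So either $\tau=0$, or $\hat\tau$ has isolated zeros and nonpositive winding number around the boundary of any coordinate disc that avoids them.

In the second case, choose such a disc with its boundary in the annulus of Lemma 4.2. On this boundary, (4.1) gives $\operatorname{Re}(\hat\tau\,\overline{\hat K^\circ})\ge0$. Thus $\hat\tau$ has the same winding number as $\hat K^\circ$, namely $+1$, which is impossible.

Hence $\tau=0$ and $\ell=0$. This contradicts the positivity of $\ell$ on $\mathcal U$. ∎

### 4.2 Spherical symmetry in four dimensions

**Proposition 4.4.** *Let $D=4$, let $M$ be spherically symmetric, and let $\bar\Omega$ be a rotation-invariant closed ball. After a $C^1$-small change of the Cauchy surface, there is a boost field that is regular for a conformally related metric.*

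*Proof.* Let $\rho$ be radial arc length and $\varrho$ the areal radius. Let $k$ be the radial minus the tangential principal curvature of $K$. For radial $w$, condition (2.1) reads
$$(w/\varrho)'=-kN/\varrho. \tag{4.2}$$

The condition $k=0$ is a second-order ordinary differential equation for the surface. By a $C^1$-small change we may therefore arrange that $k=0$ near the edge, and that $k$ takes both signs elsewhere.

Near the centre, take $N=1$ and solve (4.2) with $w/\varrho\to1$. The resulting vector field is smooth, because $k$ is smooth and even in $\rho$ and vanishes at the centre.

For $\rho>0$, write $N=\varrho Z\cosh\chi$ and $w=\varrho Z\sinh\chi$, with $Z>0$. Then (4.2) holds if, for some function $a$,
$$\chi'=a\chi-k,\qquad Z'=-a\,\chi\coth(\chi)\,Z .$$
For small $\rho\le\rho_0$ we have $\chi>0$, so our solution has this form and determines $a$. Any smooth extension of $a$ extends the solution as a future timelike field, with
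$$\chi(\rho)=e^{A(\rho)}\Big(\chi(\rho_0)-\int_{\rho_0}^\rho ke^{-A}\Big),\qquad A(\rho)=\int_{\rho_0}^\rho a .$$
Since $k$ takes both signs, we can choose $a$ so that $\chi=0$ near the edge. There $w=0$ and $k=0$, so (4.2) leaves $N$ free.

Finally, rescale $g$ by a conformal factor equal to $\varrho^{-2}$ near the edge. This makes the edge totally geodesic and preserves the shear-free condition. In the new metric, choose $N=r$ near the edge. ∎

## 5 Modular flow and type reduction

**Theorem 5.1.** *Let $\mathcal O$ be a bounded region in a globally hyperbolic spacetime. Suppose that $D=2$, or $D=3$, or that $D=4$ and $\mathcal O$ is based on a rotation-invariant ball in a spherically symmetric spacetime. Then $\mathcal O$ has a Cauchy surface and a boost field $\xi$ with the following properties.*

1. *For the conformally coupled field of any mass, the flow $\alpha$ generated by $H_\xi=\int T_{ab}\xi^an^b$ extends to $\mathfrak A(\mathcal O)$, and $\alpha_{-2\pi s}$ is the modular group of a faithful normal semifinite weight.*
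2. *If $H_\xi$ is stable, this weight can be taken to be a state. Stability holds for all masses above a threshold that depends on the geometry and on $\xi$.*
3. *For every potential $U$, and so for every mass and curvature coupling, $\mathfrak A(\mathcal O)$ has a faithful normal state whose modular flow is generated by a local Hamiltonian associated with $\xi$.*

*When $D=2$, every Cauchy surface and every boost field have these properties, and $H_\xi$ is stable for all $m>0$. When $D=4$, local Hamiltonians are understood in the conformal frame of Proposition 4.4.*

*Proof.* For $D=2$ every boost field is regular, and $V=m^2$ in Lemma 2.3. For $D=3$, Theorem 4.1 supplies a regular field to which Lemma 2.3 applies.

For $D=4$, pass to the metric $e^{2f}g$ of Proposition 4.4. The substitutions $\phi\mapsto e^{-f}\phi$ and $m^2\mapsto e^{-2f}m^2$ preserve the field equation, the symplectic form and $H_\xi$. They also preserve the Hadamard condition, which depends only on the conformal structure.

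In all cases, statements 1 and 2 follow from Theorem 3.1 and Lemma 2.3, since $V>0$ for large $m$. For statement 3, apply Theorem 3.1 with $V=1$. ∎

**Lemma 5.2.** *Under the assumptions of Theorem 3.1, $\mathfrak A(\mathcal O)$ is a factor of type III₁.*

*Proof.* Take a nonzero $\chi\in C_c^\infty(\mathbb R)$, and for large $t$ put
$$F(t)=\big(\chi(t+\log r),\ N^{-1}\chi'(t+\log r)\big).$$
Its energy has a positive limit, and $F(t)\to0$ weakly. By (3.1), the energy norm of $(\partial_t+iL)F(t)$ is $O(e^{-t})$. Hence $G=\lim_{t\to\infty}e^{itL}F(t)$ exists and is nonzero, and $e^{-itL}G\to0$ weakly. So $L$ has a nonzero continuous spectral subspace.

Splitting $L$ into its point and continuous parts gives $\mathfrak A(\mathcal O)=\mathcal M_p\otimes\mathcal M_c$. Since $L$ is injective, $\mathcal M_p$ is a tensor product of type I factors, and hence a factor. The modular group of $\omega_1$ is ergodic on $\mathcal M_c\ne\mathbb C$. By a result of Longo (see [25, Lemma 2.1]), $\mathcal M_c$ is therefore a type III₁ factor. The tensor product is then also a type III₁ factor. ∎

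We now recall the results of [1, Secs. 4 and 5.1] that we need. A principal QRF for $\mathbb R$ consists of a unitary group $U_R$ on a separable Hilbert space $\mathcal H_R$ and a covariant time observable. The generator of $U_R$ has absolutely continuous spectrum, with a multiplicity function $m_{U_R}$.

For a continuous flow $\alpha$ on $\mathcal M$, the invariant algebra $(\mathcal M\otimes B(\mathcal H_R))^{\alpha\otimes\operatorname{Ad}U_R}$ is a corner of $(\mathcal M\rtimes_\alpha\mathbb R)\otimes B(\mathcal K)$, for some Hilbert space $\mathcal K$. Suppose that $\mathcal M$ is a type III₁ factor with a faithful normal KMS state at inverse temperature $\beta$. Then this corner is a type II₁ factor if and only if $\int e^{-\beta E}m_{U_R}(E)\,dE<\infty$.

**Theorem 5.3.** *In the setting of Theorem 5.1, let $\alpha$ be the flow of $H_\xi$ for the conformally coupled field. For every mass and every principal QRF, the invariant algebra*
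$$\big(\mathfrak A(\mathcal O)\otimes B(\mathcal H_R)\big)^{\alpha\otimes\operatorname{Ad}U_R}$$
*is a factor of type II. If $H_\xi$ is stable, it is of type II₁ if and only if*
$$\int_{\mathbb R}e^{-2\pi E}\,m_{U_R}(E)\,dE<\infty. \tag{5.1}$$

*Proof.* The crossed product of a type III₁ factor by a modular group is a type II$_\infty$ factor [26]. Combine this with Theorem 5.1, Lemma 5.2 and the results just recalled. ∎

The positive-energy clock of [2] has $m_{U_R}=\chi_{[0,\infty)}$, and so satisfies (5.1).

## 6 Examples

**Example 1 (the massive field in a double cone).** Let $\Omega$ be the unit ball in a time slice of four-dimensional Minkowski spacetime. Take $N=\frac12(1-|x|^2)$ and $w=0$. The conformal factor $e^f=2/(1+|x|^2)$ turns $\Omega$ into a hemisphere with lapse $\sin r$. In that frame $\xi$ is regular, and $V=2+e^{-2f}m^2>0$. For every $m\ge0$, the operator
$$2\pi\int_{|x|<1}\frac{1-|x|^2}{2}\,T_{00}(x)\,d^3x,$$
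with the improved massive energy density, therefore generates the modular flow of a faithful normal state on the double cone algebra. For $m=0$, that state is the vacuum [8].

**Example 2 (cosmological regions).** A spatially flat Friedmann spacetime is conformal to part of Minkowski spacetime, and a constant mass becomes a time-dependent one. Example 1 therefore applies to every ball in a slice of constant cosmic time, for any smooth scale factor and any $m\geq0$. With a positive-energy clock, each such ball has a type II₁ invariant algebra.

**Example 3 (regions of arbitrary shape).** Let $D=3$, and let $\Omega$ lie in a slice with $K=0$. Every boost field with $w=0$ is then regular, with $\eta=0$. For the minimally coupled field, the integral of the canonical stress tensor is (2.2) with $V=m^2$. So for every $m>0$, every smooth bounded $\Omega$ and every lapse of unit slope at the edge, this integral generates the modular flow of a faithful normal state.

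## 7 Conclusion

We have shown that the modular flow required for type reduction can be generated by the stress tensor on backgrounds that have no timelike Killing field. For the conformally coupled scalar field, this settles the existence problem of [3] for every bounded region in two and three dimensions. The one qualification is that a weight replaces the state when the generator is not strictly positive. In these dimensions gravity has no local degrees of freedom, so no graviton contribution to (1.1) has been omitted.

The result has definite limits. It concerns the action on the algebra of the region, and does not address a simultaneous action on the causal complement. In three dimensions, the surface and the vector field must in general be chosen. In four dimensions, (2.1) imposes five equations on four functions, and our bound on (3.3) also requires conditions at the edge. We make no claim for regions that admit no regular boost field in any conformal frame, and we have not treated gravitons or interacting fields.

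## Appendix A: A criterion for quasi-equivalence

**Lemma A.1.** *Let $\omega$ and $\omega'$ be quasi-free states on $\mathcal D$. Let $\mathcal H$ be the completion of $\mathcal D$ for $\langle\cdot,\cdot\rangle_\omega$, and assume that $q$ is nondegenerate on $\mathcal H$. Suppose that*
$$S_\omega(F,F)=\|kF\|^2,\qquad S_{\omega'}(F,F)=\|(k+Z)F\|^2+\langle F,TF\rangle_\omega,$$
*where $k$ is bounded, $Z$ is Hilbert–Schmidt and $T$ is of trace class. Then the two inner products are equivalent, and the states are quasi-equivalent.*

*Proof.* The form $\langle\cdot,\cdot\rangle_{\omega'}$ is represented on $\mathcal H$ by the identity plus a compact operator. This operator is injective, because
$$|q(F,F')|^2\le\langle F,F\rangle_{\omega'}\langle F',F'\rangle_{\omega'}$$
and $q$ is nondegenerate. It is therefore invertible, and the inner products are equivalent.

Let $S$ and $S'$ represent the two-point forms on $\mathcal H$. Given equivalence of the inner products, the theorem of Araki and Yamagami [14] says that the states are quasi-equivalent if and only if $S'^{1/2}-S^{1/2}$ is Hilbert–Schmidt. Now $S^{1/2}=|k|$. The inequalities of Powers and Størmer [16] and of Araki and Yamagami [15] give, respectively,
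$$\big\|S'^{1/2}-|k+Z|\big\|_2^2\le\|T\|_1,\qquad \big\||k+Z|-|k|\big\|_2\le\sqrt2\,\|Z\|_2 .$$
Hence $S'^{1/2}-S^{1/2}$ is Hilbert–Schmidt. ∎

## Appendix B: The two leading symbols

Over the closed manifold $\Sigma'$, consider a metric with lapse $\nu$, shift $b$ and spatial metric $h_t$. Either $t$ is real, or $t=-iy$ as in Lemma 3.2. Put $\partial_0=\partial_t-b\cdot\nabla$ and $K=(\partial_th_t-\mathcal L_bh_t)/2\nu$. The field equation is
$$\partial_0\phi=\nu\pi,\qquad \partial_0\pi=\operatorname{div}(\nu\nabla\phi)-\nu(\operatorname{tr}K)\pi-\nu U\phi .$$
It propagates the relation $\pi=-i\Lambda(t)\phi$ precisely when
$$\Lambda\nu\Lambda+i[\partial_0,\Lambda]+i\nu(\operatorname{tr}K)\Lambda=-\operatorname{div}\nu\nabla+\nu U. \tag{B.1}$$
Solving order by order gives a classical pseudodifferential solution with principal symbol $|k|_h$. It satisfies (B.1) modulo smoothing operators, and is unique to that accuracy. We use two standard facts about it.

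- For real $t$, the operator $\Lambda(0)$ can be chosen equal to its transpose and with strictly positive real part. The state $\omega_{\Lambda(0)}$ is then Hadamard [20].
- For $t=-iy$, the solution factorises the elliptic operator modulo smoothing terms. The factor $\partial_y+\nu\Lambda+ib\cdot\nabla$ is parabolic, because $|b|<\nu$. The Dirichlet-to-Neumann operator therefore equals $\Lambda(0)$ modulo a smoothing operator; see [22], and [10] for complex metrics.

In both cases, at $t=0$,
$$\Lambda=(1-\Delta_h)^{1/2}-\tfrac i2\operatorname{Op}\Big(\operatorname{tr}K-\frac{K(k,k)}{|k|^2}\Big)\quad\text{mod }\Psi^{-1}. \tag{B.2}$$
To see this, put $\Lambda_0=(1-\Delta_h)^{1/2}$. The identity
$$\Lambda_0\nu\Lambda_0=\tfrac12(\nu\Lambda_0^2+\Lambda_0^2\nu)-\tfrac12[\Lambda_0,[\Lambda_0,\nu]]$$
shows that $\Lambda_0\nu\Lambda_0+\operatorname{div}\nu\nabla$ has order zero. The commutator $[\partial_0,\Lambda]$ has principal symbol $-\nu K(k,k)/|k|$. If $\lambda_0$ is the principal symbol of $\Lambda-\Lambda_0$, the terms of order one in (B.1) give
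$$2\nu|k|\lambda_0-i\nu\frac{K(k,k)}{|k|}+i\nu(\operatorname{tr}K)|k|=0,$$
which is (B.2).
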